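# The Poisson Dixmier–Moeglin equivalence for Poisson–Hopf algebras and Poisson group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois and León Sánchez proved the Poisson Dixmier–Moeglin equivalence for cocommutative affine Poisson–Hopf algebras and asked whether cocommutativity is needed. We prove the equivalence for every Poisson–Hopf algebra of finite Krull dimension over a field of characteristic zero. We deduce this from a necessary and sufficient condition for local closedness that applies to any Poisson action of any Poisson algebraic group. We also obtain the equivalence for all Poisson homogeneous spaces and for all Poisson actions of modality at most two, a bound which is sharp. Finally, we parametrise the symplectic cores of an arbitrary Poisson algebraic group.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero and Poisson algebras are commutative. A prime Poisson ideal $\mathfrak p$ of a Poisson algebra $A$ is

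- *locally closed* if it is not the intersection of the prime Poisson ideals strictly containing it;
- *primitive* if it is the largest Poisson ideal contained in some maximal ideal;
- *rational* if the Poisson centre of $\operatorname{Frac}(A/\mathfrak p)$ is algebraic over $k$.

The algebra satisfies the *Poisson Dixmier–Moeglin equivalence* (PDME) if these conditions coincide. For finitely generated $A$ one always has

$$\text{locally closed}\Rightarrow\text{primitive}\Rightarrow\text{rational},\tag{1}$$

and the same holds for any set of derivations in place of the Hamiltonians ([Oh]; [Go, Proposition 1.2]). Bell, Launois, León Sánchez and Moosa [BLLM] showed that the PDME holds for finitely generated algebras of Krull dimension at most three, and can fail in every higher dimension.

### Previous results

To my knowledge, the best results in the presence of a group structure or group action are the following.

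1. Launois and León Sánchez [LL, Theorem 1] proved the PDME for *cocommutative* finitely generated Poisson–Hopf domains. They asked whether cocommutativity can be removed. This is a Poisson counterpart of a conjecture of Bell and Leung [BL].
2. Bell, León Sánchez and Moosa [BLM] proved the differential analogue, without cocommutativity, for a *single* derivation.
3. Goodearl [Go] proved the PDME when a torus acts by Poisson *automorphisms* with finitely many stable prime Poisson ideals. Luo, Wang and Wu [LWW, Theorem D] proved it over $\mathbb C$ when an algebraic group acts by Poisson *automorphisms* with finitely many orbits of symplectic cores.
4. Over $\mathbb C$, the PDME holds if all symplectic leaves are Zariski locally closed ([BG], [LWW]). Brown, Goodearl and Yakimov [BGY, §1] verify this for Poisson homogeneous spaces under algebraicity hypotheses on the Drinfeld double. In general the leaves of a Poisson algebraic group are not algebraic.

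### New results

**Theorem A.** *Every Poisson–Hopf $k$-algebra of finite Krull dimension satisfies the PDME. In particular, every finitely generated one does.*

This answers the question of [LL]. The dimension hypothesis cannot be dropped (Example 8.1).

The main theorem is more general, and we state it geometrically. A *variety* is a reduced separated $k$-scheme of finite type, possibly reducible. Algebraic groups need not be affine or connected. A closed subset of a Poisson variety $X$ is *Poisson* if its radical ideal sheaf is. An irreducible closed Poisson subset $Y$ is

- *Poisson-rational* if the Poisson centre of $k(Y)$ is algebraic over $k$;
- *isolated* if the union of its proper closed Poisson subsets is not dense in $Y$.

For affine $X$ these conditions say that the ideal of $Y$ is rational, respectively locally closed. In view of (1), we say that $X$ satisfies the PDME if every Poisson-rational $Y\subseteq X$ is isolated.

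A *Poisson algebraic group* is an algebraic group $G$ with a Poisson bivector $\pi$ for which multiplication is a Poisson map. A *Poisson $G$-variety* is a Poisson variety $X$ with an action $G\times X\to X$ that is a Poisson map. Actions by Poisson automorphisms are the special case $\pi=0$.

In general $G$ does not permute the closed Poisson subsets of $X$. Nevertheless, $\overline{GY}$ is Poisson whenever $Y$ is (Lemma 3.4). We call $\overline{GY}$ *$G$-isolated* if the union of its proper $G$-stable closed Poisson subsets is not dense in it.

**Theorem B.** *Let $G$ be a Poisson algebraic group, $X$ a Poisson $G$-variety, and $Y\subseteq X$ a Poisson-rational subset. Then $Y$ is isolated if and only if $\overline{GY}$ is $G$-isolated.*

**Corollary C.** *A Poisson $G$-variety $X$ satisfies the PDME in each of the following cases.*

*(a) $X$ has finitely many $G$-stable closed Poisson subsets. This includes every Poisson homogeneous space.*

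*(b) Every irreducible $G^\circ$-stable closed Poisson subset $Z\subseteq X_{\bar k}$ contains a $G^\circ$-orbit of codimension at most $2$ in $Z$. This includes every action of modality at most $2$.*

The case $\pi=0$ of (a) contains both results in item 3 above. In (b), the number $2$ cannot be replaced by $3$ (Example 8.2).

For the next statement let $k=\bar k$. For $g\in G$, let $Z(g)$ be the smallest closed Poisson subset of $G$ containing $g$. The *symplectic core* of $g$ is $C(g)=\{g':Z(g')=Z(g)\}$. For affine $G$, the cores correspond bijectively to the primitive Poisson ideals of $k[G]$.

Let $\mathfrak g$ and $\mathfrak g^*$ be the spaces of left-invariant vector fields and $1$-forms. Then $\mathfrak d=\mathfrak g+\pi^\sharp\mathfrak g^*$ is a finite-dimensional Lie algebra of vector fields on $G$. Put

$$\mathfrak d_g=\{v\in\mathfrak d:v(g)=0\},\qquad H=\{h\in G:\pi(h)=0\}.$$

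Let $K_0\subseteq GL(\mathfrak d)$ be the smallest closed subgroup whose Lie algebra contains $\operatorname{ad}\mathfrak d_e$.

**Theorem D.** *Let $G$ be a Poisson algebraic group over $k=\bar k$. Its symplectic cores are locally closed, and the closed subgroup $H$ permutes them by left translation. Two cores $C(g)$ and $C(g')$ lie in the same $H$-orbit if and only if $\mathfrak d_{g'}\in K_0\cdot\mathfrak d_g$.*

Thus the set of cores is a disjoint union of homogeneous spaces of $H$. They are indexed by the $K_0$-orbits in the Grassmannian of $\mathfrak d$ that contain some $\mathfrak d_g$.

The method also extends the theorem of [BLM] to arbitrarily many derivations, which need not commute.

**Theorem E.** *Let $A$ be a finitely generated commutative Hopf $k$-algebra, and let $\mathcal D$ be any set of $k$-derivations $\delta$ satisfying $\Delta\delta=(\delta\otimes1+1\otimes\delta)\Delta$. Then the locally closed, primitive and rational prime $\mathcal D$-ideals coincide.*

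### Sources of the ideas

The Lie algebra $\mathfrak d$ comes from the dressing action of the Drinfeld double (see [LW]). The map $g\mapsto\mathfrak d_g$ is a version of Drinfeld's map [Dr]. Theorem D is modelled on the description of orbits of leaves in [BGY]. The form of Theorem B follows Lorenz's theorem [Lo] on groups acting by automorphisms on associative algebras.

The obstacle is that $\mathfrak d$ need not integrate to an algebraic group action. We use only its adjoint representation, and we choose a minimal invariant subset of $X\times GL(\mathfrak d)$, as in the construction of Picard–Vessiot rings [PS, Chapter 1]. This takes the place of the compound isotriviality arguments of [BLM] and [LL].

**In Sections 2–5, $k$ is algebraically closed and points are closed points.**

## 2. Invariant subsets

A *local vector field* on a variety $X$ is a $k$-derivation $\theta$ of $\mathcal O_U$, for some open $U\subseteq X$. It is *tangent* to an arbitrary subset $S\subseteq X$ if it preserves the ideal sheaf of $\overline S\cap U$.

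Given a set $\mathcal D$ of local vector fields, we call $S$ *invariant* (or $\mathcal D$-invariant) if every member of $\mathcal D$ is tangent to $S$. Thus **a subset is invariant if and only if its closure is**.

A morphism $f:X'\to X$ *relates* a field $\theta'$ on $f^{-1}(U)$ to a field $\theta$ on $U$ if $\theta'(u\circ f)=(\theta u)\circ f$ for all local functions $u$.

**Lemma 2.1.**

*(i) Arbitrary unions and relatively open subsets of invariant sets are invariant. So are irreducible components and intersections of closed invariant sets, and finite intersections of locally closed invariant sets.*

*(ii) Suppose $f$ relates $\theta'$ to $\theta$. If $\theta'$ is tangent to $S'$, then $\theta$ is tangent to $f(S')$. If $\theta$ is tangent to a locally closed set $S$, then $\theta'$ is tangent to $f^{-1}(S)$.*

*Proof.* Tangency to $S$ means that $\theta u$ vanishes on $S$ whenever the local function $u$ does. This gives the claims about unions, open subsets and images.

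In characteristic zero, the minimal primes over an ideal stable under a derivation are stable [Go, Lemma 1.1(c)], and hence so is its radical. This gives the claims about components, intersections and preimages of closed sets. The locally closed cases follow by passing to open subsets. ∎

The members of $\mathcal D$ restrict to every locally closed invariant subvariety. An irreducible closed invariant set $Y$ is *$\mathcal D$-rational* if the only elements of $k(Y)$ killed by these restrictions are those of $k$.

It is *isolated* if the union of its proper closed invariant subsets is not dense in it. Equivalently, there is a nonempty open $Y^\circ\subseteq Y$ such that

$$\text{every closed invariant set meeting }Y^\circ\text{ contains }Y.\tag{2}$$

When $\mathcal D$ consists of the local Hamiltonian fields of a Poisson variety, these are the notions of Section 1.

**Lemma 2.2.** *Let $Y$ be $\mathcal D$-rational, let $T$ be a variety, and let $W\subseteq T\times Y$ be constructible. Suppose that every fibre $W_t\subseteq Y$ is invariant and that $\bigcup_tW_t$ is dense in $Y$. Then some $W_t$ is dense in $Y$.*

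*Proof.* Replace $Y$ by a nonempty affine open subset, and $T$ by a suitable member of a finite affine open cover. Let $\mathcal D$ act on $T\times Y$ through the second factor. Then $W=\bigcup_t\{t\}\times W_t$ is invariant.

Choose an irreducible component $V$ of $\overline W$ that dominates $Y$. It is invariant. Its prime ideal $\mathfrak p\subset k[T]\otimes k[Y]$ meets $k[Y]$ trivially. So $\mathfrak p$ is the contraction of the $\mathcal D$-stable ideal $I$ that it generates in $k[T]\otimes k(Y)$.

Put $J=I\cap k[T]$. We claim that $I=J\otimes k(Y)$. If not, take a nonzero element $\sum_{i=1}^n r_i\otimes c_i$ of the image of $I$ in $(k[T]/J)\otimes k(Y)$, with $n$ minimal. The $r_i$ are linearly independent, and we may assume $c_1=1$. Applying a member of $\mathcal D$ gives a shorter element, which must vanish. Hence all $c_i$ lie in $k$, contradicting the definition of $J$.

Therefore $\mathfrak p=J\otimes k[Y]$, so $V=T_0\times Y$ for some closed $T_0\subseteq T$. The constructible set $W$ contains a nonempty open subset of $V$. This open subset meets some $\{t\}\times Y$, and then $W_t$ is dense. ∎

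## 3. Compatible actions

Let $G$ be an algebraic group, with left and right translations $\lambda_g$ and $r_g$. A finite-dimensional Lie algebra $\mathfrak d$ of global vector fields on $G$ is *admissible* if it contains the left-invariant fields $\mathfrak g$ and is stable under right translations.

Fix such a $\mathfrak d$, and put $\mathfrak d_g=\{v\in\mathfrak d:v(g)=0\}$. Then $\mathfrak d=\mathfrak g\oplus\mathfrak d_g$. Let $\mathrm{Gr}$ be the Grassmannian of subspaces of $\mathfrak d$ of codimension $\dim G$. The spaces $\mathfrak d_g$ form the kernel of the bundle surjection $G\times\mathfrak d\to TG$, so

$$\varphi:G\to\mathrm{Gr},\qquad g\mapsto\mathfrak d_g,$$

is a morphism. Put $\Gamma=GL(\mathfrak d)$ and $\rho(\gamma)=(r_{\gamma^{-1}})_*\in\Gamma$. Then $\rho$ is a group homomorphism, and

$$\rho(\gamma)\,\mathfrak d_g=\mathfrak d_{g\gamma^{-1}}.\tag{3}$$

Let $H=\{h\in G:\mathfrak d_h=\mathfrak d_e\}$. Since all the $\mathfrak d_h$ have the same dimension, $H$ is the common zero set of $\mathfrak d_e$.

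**Lemma 3.1.** *The set $H$ is a closed subgroup, and $\mathfrak d_{g'}=\mathfrak d_g$ if and only if $g'\in Hg$. Every $v\in\mathfrak d$ is invariant under left translation by $H$.*

*Proof.* By (3), $H$ is the stabiliser of $\mathfrak d_e$ under $\rho$, and $\mathfrak d_{g'}=\mathfrak d_g$ if and only if $\mathfrak d_{g'g^{-1}}=\mathfrak d_e$.

Given $v\in\mathfrak d$, $g\in G$ and $h\in H$, write $v=\xi+w$ with $\xi\in\mathfrak g$ and $w\in\mathfrak d_g=\mathfrak d_{hg}$. Then $d\lambda_h(v(g))=\xi(hg)=v(hg)$. ∎

For $v\in\mathfrak d$, let $v^\Gamma$ be the right-invariant vector field on $\Gamma\subseteq\operatorname{End}\mathfrak d$ whose value at $p$ is $-\operatorname{ad}(v)\circ p$.

**Lemma 3.2.** *For $\ell\in\mathrm{Gr}$ and $v\in\mathfrak d$, the field $v+v^\Gamma$ on $G\times\Gamma$ is tangent to the closed set*

$$N_\ell=\{(g,p):p\ell=\mathfrak d_g\}.$$

*Proof.* Locally, $N_\ell$ is the zero set of the functions

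$$F_{w,u}(g,p)=\big((pw)u\big)(g),$$

where $w\in\ell$ and $u$ is a local function on $G$. We compute

$$\big((v+v^\Gamma)F_{w,u}\big)(g,p)=\big(v((pw)u)-[v,pw]u\big)(g)=\big((pw)(vu)\big)(g)=F_{w,vu}(g,p).$$

So the ideal generated by these functions is stable, and hence so is its radical. ∎

Now let $\mu:G\times X\to X$ be an action, and let $\mathcal D$ be a set of local vector fields on $X$. A *special field* over an open set $U\subseteq X$ is a vector field on $G\times U$ of the form

$$\theta=\delta+\sum_ia_iv_i,$$

where $\delta$ is any vector field on $U$, $a_i\in\mathcal O(U)$ and $v_i\in\mathfrak d$. Both $\delta$ and $\sum a_i\otimes v_i$ are determined by $\theta$.

Let $\mathcal E$ be the set of all special fields that are tangent to $\mu^{-1}(Y)$ for every closed $\mathcal D$-invariant $Y\subseteq X$.

**Definition 3.3.** The pair $(X,\mathcal D)$ is *compatible* with $\mathfrak d$ if every $\delta\in\mathcal D$ has a lift $\tilde\delta=\delta+\sum a_iv_i\in\mathcal E$ with all $v_i\in\mathfrak d_e$.

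Compatibility passes to every $G$-stable locally closed invariant subvariety $X'$. Indeed, the closed invariant subsets of $X'$ are the traces of those of $X$, so the lifts can be restricted to $G\times X'$.

**Lemma 3.4.** *Let $(X,\mathcal D)$ be compatible, and let $S\subseteq X$.*

*(i) $S$ is $\mathcal D$-invariant if and only if $\mu^{-1}(S)$ is $\mathcal E$-invariant.*

*(ii) If $S$ is invariant, then so are $GS$ and $hS$ for $h\in H$.*

*Proof.* (i) The automorphism $(g,x)\mapsto(g,gx)$ identifies $\mu$ with a projection. Hence $\overline{\mu^{-1}(S)}=\mu^{-1}(\overline S)$, and we may assume $S$ is closed. The forward implication is the definition of $\mathcal E$.

For the converse, the map $\iota(x)=(e,x)$ relates $\delta$ to $\tilde\delta$, because $v_i(e)=0$. Apply Lemma 2.1(ii) to $S=\iota^{-1}(\mu^{-1}(S))$.

(ii) The projection $G\times X\to X$ relates $\tilde\delta$ to $\delta$ and maps $\mu^{-1}(S)$ onto $GS$. So $GS$ is invariant.

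By Lemma 3.1, $\lambda_h\times\mathrm{id}$ fixes every special field. It maps $\mu^{-1}(S)$ onto $\mu^{-1}(hS)$, so $hS$ is invariant by (i). ∎

## 4. The transfer theorem

In this section $(X,\mathcal D)$ is compatible with $\mathfrak d$. Call $X$ *$G$-simple* if it is nonempty and its only $G$-stable closed invariant subsets are $\emptyset$ and $X$. In that case every nonempty $G$-stable invariant subset is dense.

**Proposition 4.1.** *Suppose $X$ is $G$-simple. There are a closed subgroup $K\subseteq\Gamma$ and subsets $X_\ell\subseteq X$, for $\ell\in\mathrm{Gr}$, with the following properties.*

*(a) The set $\{(\ell,x):x\in X_\ell\}$ is constructible, and $\bigcup_\ell X_\ell$ contains a $G$-stable dense open subset of $X$.*

*(b) If $\ell'\in K\ell$, then $X_{\ell'}=X_\ell$. Otherwise $X_{\ell'}\cap X_\ell=\emptyset$.*

*(c) Each $X_\ell$ is $H$-stable, and $X_\ell\cap Y$ is invariant for every locally closed invariant $Y\subseteq X$.*

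*(d) If two locally closed invariant sets $Y_1,Y_2$ both meet $X_\ell$, then $hY_1\cap Y_2\ne\emptyset$ for some $h\in H$.*

*Proof.* Let $G$ act on $G\times X\times\Gamma$ by

$$\gamma\cdot(g,x,p)=(g\gamma^{-1},\ \gamma x,\ \rho(\gamma)p).$$

Let it act on each product of two of the factors by the same formulas.

For $\theta=\delta+\sum a_iv_i\in\mathcal E$, define local vector fields

$$\theta'=\delta+\sum a_iv_i^\Gamma\quad\text{on }X\times\Gamma,\qquad \theta''=\delta+\sum a_i(v_i+v_i^\Gamma)\quad\text{on }G\times X\times\Gamma.$$

Call the resulting sets of fields $\mathcal E'$ and $\mathcal E''$. The projections relate $\theta''$ to $\theta$ and to $\theta'$, and they relate $\theta'$ to $\delta$.

**Step 1: a minimal set.** By noetherianity there is a minimal nonempty closed subset $P\subseteq X\times\Gamma$ that is $G$-stable and $\mathcal E'$-invariant.

Right translation by $q\in\Gamma$ commutes with $G$ and fixes each $\theta'$. So $Pq$ is also minimal, and either $Pq=P$ or $Pq\cap P=\emptyset$. Let $K$ be the closed subgroup $\{q\in\Gamma:Pq=P\}$.

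If $(x,p)$ and $(x,p')$ lie in $P$, then $Pp^{-1}p'$ meets $P$, so $p^{-1}p'\in K$. Thus every nonempty fibre of $P\to X$ is a coset $pK$.

**Step 2: the sets $X_\ell$.** Define

$$X_\ell=\{x\in X:\text{ there is }p\text{ with }(x,p)\in P\text{ and }p\ell=\mathfrak d_e\}.$$

The set $\{(\ell,x):x\in X_\ell\}$ is the projection of a closed set, so it is constructible.

The union of the $X_\ell$ is the image of $P$ in $X$. This image is nonempty, constructible and $G$-stable. It is $\mathcal D$-invariant because every $\delta\in\mathcal D$ lifts to $\mathcal E$. It is therefore dense, and its interior is a $G$-stable dense open set. This proves (a).

If the fibre of $P$ over $x$ is $pK$, then $\{\ell:x\in X_\ell\}$ is the single orbit $Kp^{-1}\mathfrak d_e$. This proves (b).

**Step 3: incidence sets.** For a locally closed invariant $Y\subseteq X$, put

$$Q_\ell(Y)=\{(g,x,p):\ (x,p)\in P,\quad p\ell=\mathfrak d_g,\quad gx\in Y\}.$$

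Each of the three conditions defines a locally closed, $G$-stable, $\mathcal E''$-invariant set. For the first this follows from the choice of $P$. For the second it follows from (3) and Lemma 3.2. For the third it follows from $(g\gamma^{-1})(\gamma x)=gx$ and Lemma 3.4(i). By Lemma 2.1, $Q_\ell(Y)$ has the same three properties.

Since $g\cdot(g,x,p)=(e,gx,\rho(g)p)$, we have

$$\operatorname{pr}_{G\times X}\big(Q_\ell(Y)\big)=\mu^{-1}(X_\ell\cap Y).\tag{4}$$

The left side is $\mathcal E$-invariant, so $X_\ell\cap Y$ is invariant by Lemma 3.4(i).

If $x\in X_\ell$, then $(e,x,p)\in Q_\ell(X)$ for some $p$. For $h\in H$ we have $\mathfrak d_h=\mathfrak d_e$, so $(h,x,p)\in Q_\ell(X)$. By (4), $hx\in X_\ell$. This proves (c).

**Step 4: proof of (d).** By (4), both sets $Q_\ell(Y_i)$ are nonempty. Their projections to $P$ are constructible, $G$-stable and $\mathcal E'$-invariant. By minimality, both projections are dense in $P$. Each therefore contains a dense open subset of $P$, so they have a common point $(x,p)$.

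There are thus $g_1,g_2\in G$ with

$$g_1x\in Y_1,\qquad g_2x\in Y_2,\qquad \mathfrak d_{g_1}=p\ell=\mathfrak d_{g_2}.$$

By Lemma 3.1, $g_2=hg_1$ for some $h\in H$. Then $g_2x\in hY_1\cap Y_2$. ∎

**Theorem 4.2.** *Suppose $X$ is $G$-simple.*

*(i) Every $\mathcal D$-rational $Y\subseteq X$ is isolated.*

*(ii) For each such $Y$ there is a unique orbit $K\ell$ such that $Y\cap X_\ell$ is dense in $Y$. Two $\mathcal D$-rational subsets have the same orbit if and only if they are $H$-translates of each other.*

*Proof.* By Lemma 3.4(ii), $GY$ is invariant, and hence dense. So $Y$ meets the $G$-stable open set of Proposition 4.1(a). The invariant sets $Y\cap X_\ell$ therefore form a constructible family whose union is dense in $Y$.

By Lemma 2.2, some $Y\cap X_\ell$ is dense in $Y$. Being constructible, it contains a nonempty open subset $Y^\circ$ of $Y$. The orbit $K\ell$ is unique by Proposition 4.1(b).

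We show that $Y^\circ$ satisfies (2). It suffices to consider a closed invariant subset $Y'\subseteq Y$ that meets $Y^\circ$. Every nonempty open $V\subseteq Y$ is invariant and meets $Y^\circ\subseteq X_\ell$. By Proposition 4.1(d), $V$ meets $hY'$ for some $h\in H$. Hence

$$\bigcup_{h\in H}(hY'\cap Y)\quad\text{is dense in }Y.$$

The sets $hY'\cap Y$ are invariant by Lemma 3.4(ii). They are the fibres of the closed subset $\{(h,y):h^{-1}y\in Y'\}$ of $H\times Y$. A second application of Lemma 2.2 gives $Y\subseteq hY'$ for some $h$. Thus $\dim Y'\geq\dim Y$, and so $Y'=Y$. This proves (i).

Translates by $H$ have the same orbit because $X_\ell$ is $H$-stable. Conversely, suppose $Y_1$ and $Y_2$ have the same orbit. By Proposition 4.1(d), $hY_1^\circ$ meets $Y_2^\circ$ for some $h\in H$. Then (2) gives both $hY_1\supseteq Y_2$ and $h^{-1}Y_2\supseteq Y_1$. ∎

We define *$G$-isolated* as in Section 1, with "invariant" in place of "Poisson".

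**Theorem 4.3.** *Let $(X,\mathcal D)$ be compatible, and let $Y\subseteq X$ be $\mathcal D$-rational. Then $Y$ is isolated if and only if $Z=\overline{GY}$ is $G$-isolated.*

*Proof.* Suppose $Z$ is $G$-isolated. Let $B\subsetneq Z$ be the closure of the union of its proper $G$-stable closed invariant subsets. Then $Z\setminus B$ is compatible. It is $G$-simple, because the closure of any nonempty $G$-stable invariant subset of $Z\setminus B$ is not contained in $B$, and so equals $Z$.

Since $B$ is closed and $G$-stable, it does not contain $Y$. By Theorem 4.2, $Y\setminus B$ is isolated in $Z\setminus B$. An open subset satisfying (2) for $Y\setminus B$ also satisfies (2) for $Y$.

Conversely, suppose $Y^\circ$ satisfies (2). The set $GY^\circ$ is constructible and dense in $Z$, so it contains a nonempty open subset of $Z$. A $G$-stable closed invariant subset of $Z$ that meets $GY^\circ$ also meets $Y^\circ$. It therefore contains $Y$, and equals $Z$. So $Z$ is $G$-isolated. ∎

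## 5. Poisson actions are compatible

We use the conventions $\{f,u\}=\pi(df,du)$ and $(\pi^\sharp\alpha)(u)=\pi(\alpha,du)$. Part (i) below is classical (see [LW]); we include the proof.

**Proposition 5.1.** *Let $(G,\pi)$ be a Poisson algebraic group.*

*(i) The space $\mathfrak d=\mathfrak g+\pi^\sharp\mathfrak g^*$ is an admissible Lie algebra. Moreover, $\mathfrak d_e=\pi^\sharp\mathfrak g^*$ and $H=\{h:\pi(h)=0\}$.*

*(ii) Every Poisson $G$-variety $X$, with its local Hamiltonian fields, is compatible with $\mathfrak d$.*

*Proof.* (i) Multiplication is a Poisson map, which means that

$$\pi(g\gamma)=d\lambda_g\,\pi(\gamma)+dr_\gamma\,\pi(g).$$

Hence $\pi(e)=0$, and $(r_\gamma)_*\pi-\pi$ is left-invariant for every $\gamma$. Right translations preserve $\mathfrak g$ and $\mathfrak g^*$, so they preserve $\mathfrak d$.

Differentiating at $\gamma=e$ shows that the Lie derivative $L_\xi\pi$ is left-invariant for $\xi\in\mathfrak g$. So for $\alpha\in\mathfrak g^*$,

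$$[\xi,\pi^\sharp\alpha]=(L_\xi\pi)^\sharp\alpha+\pi^\sharp(L_\xi\alpha)\in\mathfrak d.$$

On any smooth Poisson variety, $[\pi^\sharp\alpha,\pi^\sharp\beta]=\pi^\sharp[\alpha,\beta]_\pi$. Here the Koszul bracket $[\alpha,\beta]_\pi$ satisfies

$$\langle[\alpha,\beta]_\pi,\xi\rangle=(L_\xi\pi)(\alpha,\beta)+(\pi^\sharp\alpha)\langle\beta,\xi\rangle-(\pi^\sharp\beta)\langle\alpha,\xi\rangle.$$

If $\alpha,\beta,\xi$ are left-invariant, the first term on the right is constant and the others vanish. Thus $[\alpha,\beta]_\pi\in\mathfrak g^*$, and $\mathfrak d$ is a Lie algebra.

Since $\pi(e)=0$, we have $\mathfrak d_e=\pi^\sharp\mathfrak g^*$. The common zero set of these fields is the zero set of $\pi$.

(ii) Choose dual bases $(\xi_i)$ of $\mathfrak g$ and $(\varepsilon_i)$ of $\mathfrak g^*$. Let $f\in\mathcal O(U)$, with $U\subseteq X$ open. Define $a_i\in\mathcal O(U)$ by letting $a_i(x)$ be the derivative of $\gamma\mapsto f(\gamma x)$ at $e$ along $\xi_i$. Put

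$$\theta=\{f,-\}+\sum_ia_i\,\pi^\sharp\varepsilon_i.$$

We must show that $\theta\in\mathcal E$.

Fix $(g,x)\in G\times U$, and define $f_g(y)=f(g^{-1}y)$ on $gU$. The function $f_g\circ\mu$ sends $(g',x')$ to $f(g^{-1}g'x')$. Its differential at $(g,x)$ is therefore

$$\sum_ia_i(x)\,\varepsilon_i(g)+df(x).$$

The value of a Poisson bracket at a point, singular or not, depends only on the differentials at that point. Since $\mu$ is a Poisson map, every function $u$ regular near $gx$ satisfies

$$\theta(u\circ\mu)(g,x)=\{f_g\circ\mu,\ u\circ\mu\}(g,x)=\{f_g,u\}(gx).\tag{5}$$

Let $Y$ be a closed Poisson subset. If $u$ vanishes on $Y$, then (5) shows that $\theta(u\circ\mu)$ vanishes on $\mu^{-1}(Y)$. Since $\mu$ is isomorphic to a projection, such functions $u\circ\mu$ generate the ideal sheaf of $\mu^{-1}(Y)$. So $\theta$ is tangent to $\mu^{-1}(Y)$. ∎

A vector field $v$ on $G$ is *multiplicative* if multiplication relates the field $(v,v)$ on $G\times G$ to $v$.

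**Proposition 5.2.** *Let $\mathcal D$ be any set of multiplicative vector fields on an algebraic group $G$. Let $G$ act on $X=G$ by left multiplication. Then $(X,\mathcal D)$ is compatible with some admissible Lie algebra.*

*Proof.* The multiplicative fields form a Lie algebra $\mathfrak m$. Each $v\in\mathfrak m$ satisfies

$$v(g\gamma)=d\lambda_g\,v(\gamma)+dr_\gamma\,v(g).$$

As above, $v(e)=0$, $(r_\gamma)_*v-v\in\mathfrak g$, and $[\mathfrak g,v]\subseteq\mathfrak g$.

The resulting map $\mathfrak m\to\operatorname{End}\mathfrak g$ has finite-dimensional kernel. Indeed, a field commuting with $\mathfrak g$ has locally constant coefficients in a right-invariant frame. Hence $\mathfrak d=\mathfrak g+\mathfrak m$ is admissible.

For $\delta\in\mathcal D$, the special field $(\delta,\delta)$ on $G\times X$ is $\mu$-related to $\delta$. By Lemma 2.1(ii) it is the required lift. ∎

## 6. Proofs of Theorem B, Corollary C and Theorem E

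Now $k$ is an arbitrary field of characteristic zero. We first record a descent argument, valid in both the Poisson and the differential setting.

**Lemma 6.1.** *Let $Y\subseteq X$ be irreducible, closed and invariant. Let $Y_1$ be an irreducible component of $Y_{\bar k}$.*

*(i) If the constants of $k(Y)$ are algebraic over $k$, then the constants of $\bar k(Y_1)$ are $\bar k$.*

*(ii) $Z=\overline{GY}$ is $G$-isolated if and only if $Z_1=\overline{G_{\bar k}Y_1}$ is. Taking $G$ trivial, $Y$ is isolated if and only if $Y_1$ is.*

*Proof.* (i) The field $\bar k(Y_1)$ is algebraic over $k(Y)$. Differentiating the minimal polynomial of a constant shows that its coefficients are constants.

(ii) Closed subsets of $X$ correspond to Galois-stable closed subsets of $X_{\bar k}$, compatibly with invariance and $G$-stability. For a closed $C\subseteq X_{\bar k}$, let $C^+$ be the union of its finitely many Galois conjugates. Then $Z_{\bar k}=Z_1^+$.

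The group $G(\bar k)$ permutes the components of $Z_1$ transitively. So a proper $G$-stable closed subset $C\subsetneq Z_1$ has smaller dimension, and $C^+\neq Z_{\bar k}$. In the other direction, a proper Galois-stable closed subset $C\subsetneq Z_{\bar k}$ satisfies $C\cap Z_1\ne Z_1$ and $C=(C\cap Z_1)^+$.

Being $G$-isolated means having a largest proper $G$-stable closed invariant subset. If $B_1$ is this subset for $Z_1$, then $B_1^+$ gives it for $Z$. If $B$ is this subset for $Z$, then $B_{\bar k}\cap Z_1$ is the one for $Z_1$. ∎

**Proof of Theorem B.** Lemma 6.1 reduces the theorem to $k=\bar k$. Apply Proposition 5.1 and Theorem 4.3. ∎

**Proof of Theorem E.** By Cartier's theorem $A$ is reduced, so $G=\operatorname{Spec}A$ is an algebraic group in our sense. The members of $\mathcal D$ are multiplicative vector fields.

For any nonempty $Y\subseteq G$ we have $\overline{GY}=G$, which has no nonempty proper $G$-stable closed subsets. By Lemma 6.1, Proposition 5.2 and Theorem 4.3, rational implies locally closed. The other implications are (1). ∎

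**Proof of Corollary C(a).** Let $Y$ be Poisson-rational. No proper $G$-stable closed subset of $\overline{GY}$ contains $Y$. Since $Y$ is irreducible, no finite union of them does. So $\overline{GY}$ is $G$-isolated, and Theorem B applies. ∎

Part (b) uses two published results over an algebraically closed field.

- **Rosenlicht [Ro].** An irreducible variety with an action of a connected algebraic group has a stable dense open subset admitting a geometric quotient. The dimension of the quotient is the minimal codimension of an orbit.
- **Jouanolou, Hrushovski; see [BLLM, Theorem 6.1 and §8].** Let a finitely generated domain over $k$ carry finitely many $k$-derivations, and suppose the constants of its fraction field are $k$. Then only finitely many height one primes are stable under all the derivations.

**Proof of Corollary C(b).** By Lemma 6.1 we may assume $k=\bar k$, and we may replace $G$ by $G^\circ$. Let $Y$ be Poisson-rational and put $Z=\overline{GY}$. This is an irreducible Poisson $G$-variety. By Theorem B it suffices to show that $Z$ is $G$-isolated.

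Choose a $G$-stable dense open $U\subseteq Z$ with a geometric quotient $q:U\to S$. Then $\dim S\le2$. After shrinking, $U$ and $S$ are smooth.

For $x\in U$, let $F_x\subseteq T_{q(x)}S$ be the image under $dq$ of the space of Hamiltonian vectors at $x$. Let $b$ be a local function on $S$. Applying (5) to the $G$-invariant function $u=b\circ q$ gives

$$\{f,b\circ q\}(x)=\{f_g,b\circ q\}(gx).$$

Hence $F_{gx}=F_x$.

Shrink $U$ to the $G$-stable open set on which $\dim F_x$ takes its maximum value $r$. The $G$-invariant morphism $x\mapsto F_x$ to the Grassmann bundle of $TS$ factors through $S$. It thus defines a rank $r$ subbundle of $TS$.

Shrinking again, we may assume that $S$ is affine and that this subbundle has a frame $\partial_1,\dots,\partial_r$. Then

$$\{f,b\circ q\}(x)=0\ \text{ for all }f\quad\Longleftrightarrow\quad(\partial_jb)(q(x))=0\ \text{ for all }j.\tag{6}$$

In particular, the image of a $G$-stable closed Poisson subset of $U$ is a closed subset of $S$ invariant under the $\partial_j$.

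Suppose $b\in k(S)$ is killed by all the $\partial_j$. By (6), $b\circ q$ is Poisson central on a nonempty $G$-stable open set. This open set meets $Y$. By rationality, $b\circ q$ is constant on $Y$ there. It is then constant on $GY$ there, so $b\in k$.

If $S$ is a point, then $U$ is an orbit and $Z$ is $G$-isolated. Otherwise the previous paragraph forces $r\geq1$, so no point of $S$ is invariant. Since $\dim S\le2$, every proper irreducible closed invariant subset of $S$ has codimension one. By the finiteness theorem quoted above, their union is a proper closed subset $S'$.

Every proper $G$-stable closed Poisson subset of $Z$ therefore lies in $(Z\setminus U)\cup q^{-1}(S')$. So $Z$ is $G$-isolated. ∎

## 7. Proofs of Theorems A and D

**Proof of Theorem A.** If $A$ is finitely generated, then $G=\operatorname{Spec}A$ is a Poisson algebraic group. It is a Poisson homogeneous space under left multiplication. Corollary C(a) and (1) give the result.

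Now assume only that $A$ has finite Krull dimension. A commutative Hopf algebra is the directed union of its finitely generated Hopf subalgebras, and it is faithfully flat over every Hopf subalgebra [Wa, §§3.3 and 14.1]. These subalgebras therefore have dimension at most $\dim A$. Choose a finitely generated one, $A_0$, of maximal dimension.

For any finitely generated Hopf subalgebra $A'\supseteq A_0$, the quotient homomorphism $\operatorname{Spec}A'\to\operatorname{Spec}A_0$ has finite kernel. In characteristic zero it is therefore finite étale. In particular, $A$ is integral over $A_0$.

Choose a finitely generated Hopf subalgebra $A_1\supseteq A_0$ containing the brackets of a finite set of generators of $A_0$. Then $\{A_0,A_0\}\subseteq A_1$. By étaleness, $dA_0$ generates $\Omega_{A_1/k}$. So a $k$-derivation $A_1\to A$ that maps $A_0$ into $A_1$ also maps $A_1$ into $A_1$. Applying this in each argument of the bracket gives $\{A_1,A_1\}\subseteq A_1$.

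Thus $A$ is integral over a finitely generated Poisson–Hopf subalgebra $A_1$. Let $\mathfrak p$ be a prime Poisson ideal of $A$, and put $\mathfrak p_1=\mathfrak p\cap A_1$.

*Rational implies locally closed.* The field $\operatorname{Frac}(A/\mathfrak p)$ is algebraic over $\operatorname{Frac}(A_1/\mathfrak p_1)$. So a Poisson central element of the smaller field is central in the larger one. Hence $\mathfrak p_1$ is rational, and therefore locally closed.

Choose $f\in A_1\setminus\mathfrak p_1$ lying in every prime Poisson ideal of $A_1$ that strictly contains $\mathfrak p_1$. If $\mathfrak q\supsetneq\mathfrak p$ is a prime Poisson ideal, integrality gives $\mathfrak q\cap A_1\supsetneq\mathfrak p_1$. So $f\in\mathfrak q$, and $\mathfrak p$ is locally closed.

*Locally closed implies primitive.* Choose $f\notin\mathfrak p$ lying in every strictly larger prime Poisson ideal. The ring $A$ is Jacobson, being integral over $A_1$. So there is a maximal ideal $\mathfrak n\supseteq\mathfrak p$ with $f\notin\mathfrak n$. The largest Poisson ideal in $\mathfrak n$ is prime [Go, Lemma 1.1(a)], contains $\mathfrak p$, and omits $f$. It therefore equals $\mathfrak p$.

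*Primitive implies rational.* Let $\mathfrak p$ be the largest Poisson ideal in a maximal ideal $\mathfrak n$. If $z\in\operatorname{Frac}(A/\mathfrak p)$ is Poisson central, then $\{b\in A/\mathfrak p:bz\in A/\mathfrak p\}$ is a nonzero Poisson ideal. It is therefore not contained in $\mathfrak n/\mathfrak p$. So the Poisson centre is a subfield of $(A/\mathfrak p)_{\mathfrak n}$, and it embeds in $A/\mathfrak n$. That field is algebraic over $k$, by integrality and the Nullstellensatz. ∎

**Proof of Theorem D.** The set $Z(g)$ is irreducible by Lemma 2.1. It is Poisson-rational by (1), applied on an affine neighbourhood of $g$. By Corollary C(a) it has a largest proper closed Poisson subset. The complement of that subset is $C(g)$. Thus $C(g)$ is open and dense in $Z(g)$.

By Lemma 3.4(ii), $H$ permutes the closed Poisson subsets, and hence the cores.

On $N_\ell$, the morphisms $(g,p)\mapsto\varphi(g)$ and $(g,p)\mapsto p\ell$ agree. Lemma 3.2 therefore shows that $\varphi$ relates each $v\in\mathfrak d$ to the vector field on $\mathrm{Gr}$ induced by $-\operatorname{ad}v$.

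The left-invariant forms trivialise the cotangent bundle of $G$. So a closed subset of $G$ is Poisson exactly when it is invariant under $\mathfrak d_e=\pi^\sharp\mathfrak g^*$.

In characteristic zero, the Lie algebra of the stabiliser in $\Gamma$ of a closed subset of $\mathrm{Gr}$ consists of the elements whose induced fields are tangent to it. So a closed subset of $\mathrm{Gr}$ is invariant under $\operatorname{ad}\mathfrak d_e$ exactly when it is $K_0$-stable.

By Lemma 2.1(ii), $\overline{\varphi(Z(g))}$ is $K_0$-stable and $\varphi^{-1}(\overline{K_0\mathfrak d_g})$ is Poisson. Consequently

$$\overline{\varphi(C(g))}=\overline{\varphi(Z(g))}=\overline{K_0\mathfrak d_g}.\tag{7}$$

Suppose $C(g')=hC(g)$ with $h\in H$. By Lemma 3.1 the two cores have the same image under $\varphi$. By (7), the orbits $K_0\mathfrak d_g$ and $K_0\mathfrak d_{g'}$ have the same closure, so they coincide.

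Conversely, suppose these orbits coincide. By (7), $\varphi(C(g))$ and $\varphi(C(g'))$ are dense constructible subsets of the same variety, so they meet. By Lemma 3.1, $C(g')$ meets $hC(g)$ for some $h\in H$. Two cores that meet are equal. ∎

## 8. Sharpness

**Example 8.1 (Theorem A needs finite dimension).** Let $A=k[x_1,y_1,x_2,y_2,\dots]$, with all generators primitive for the coproduct. Set $\{x_i,y_i\}=y_i$, and let generators with different indices Poisson commute. This is the symmetric algebra of a Lie algebra, so it is a Poisson–Hopf algebra.

The Hamiltonians of $x_i$ and $y_i$ are $y_i\,\partial/\partial y_i$ and $-y_i\,\partial/\partial x_i$. Hence $(0)$ is rational. It is not locally closed, because the prime Poisson ideals $(y_i)$ have zero intersection.

**Example 8.2 (the bound in Corollary C(b) is sharp).** By [BLLM, Theorem 4.1], there is a three-dimensional finitely generated complex domain $R$ with a derivation $\delta$ such that $\operatorname{Frac}R$ has constants $\mathbb C$ and the nonzero prime $\delta$-ideals have zero intersection. As shown in [BLLM], the PDME fails for $R[t]$ with $\{R,R\}=0$ and $\{t,r\}=\delta r$.

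The group $\mathbb G_a$ acts on $\operatorname{Spec}R[t]$ by Poisson automorphisms, by translating $t$. Every orbit has codimension $3$.

**Remark 8.3.** The proof in [LL] replaces the Hamiltonian fields by multiplicative fields spanning the same module. Whether this is possible without cocommutativity is asked in [LL, Remark 5.6(2)]. It is not.

Multiplicative fields correspond to algebraic cocycles $G\to\mathfrak g$. For $G=SL_2$ these are coboundaries, by complete reducibility. So every multiplicative field is an infinitesimal conjugation and kills the trace $a+d$. But the standard Poisson–Hopf bracket on $k[SL_2]$ has $\{a+d,b\}=(a-d)b\neq0$.
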